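\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ho}{\mathring{H}^1_2(\Omega)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
{\bf\Large A short proof of the optimal decay estimate\\[0.2em]
for non-local in time subdiffusion equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7em}

\begin{abstract}
Vergara and Zacher obtained the sharp $L_2$-decay rate for weak sub- and supersolutions of
non-local in time diffusion equations with bounded measurable coefficients on a bounded domain.
We give a short, self-contained proof of their theorem under the same hypotheses. The
Steklov-averaged equation is tested once, with the positive part of the averaged subsolution
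truncated in norm at the level of the expected bound. The memory term has the right sign because
it is a superposition of backward differences. The proof needs no Yosida approximation, no
complete positivity, no subsolution property of the positive part, and no comparison or stability
theorem for Volterra equations.
\end{abstract}

\section{Introduction and main results}
Throughout, $\Omega$ is a bounded domain in $\R^N$. This note concerns the decay in time for the
problem
\begin{equation} \label{prob}
\begin{aligned}
\partial_t\big(k\ast[u-u_0]\big)-\operatorname{div}\big(A(t,x)Du\big)&=0,
&& t>0,\ x\in\Omega,\\
u&=0, && t>0,\ x\in\partial\Omega,
\end{aligned}
\end{equation}
with initial datum $u_0\in L_2(\Omega)$, where $(k\ast f)(t)=\int_0^tk(\tau)f(t-\tau)\,d\tau$.
Our hypotheses are those of Vergara and Zacher \cite{VZ}.
\begin{itemize}
\item[($\mathcal{PC}$)] The kernel $k\in L_{1,loc}([0,\infty))$ is nonnegative and nonincreasing,
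and $k\ast l=1$ on $(0,\infty)$ for some $l\in L_{1,loc}([0,\infty))$.
\item[($\mathcal{H}$)] For each $T>0$, the matrix $A$ is measurable and essentially bounded on
$\Omega_T:=(0,T)\times\Omega$. There is $\nu>0$ with $A(t,x)\xi\cdot\xi\ge\nu|\xi|^2$ for a.a.\
$(t,x)$ and all $\xi\in\R^N$.
\end{itemize}
The kernel $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$, $0<\alpha<1$, gives the time-fractional diffusion
equation, and its integral over $\alpha\in(0,1)$ gives a model of ultraslow diffusion.

We write $\la\cdot,\cdot\ra$ and $|\cdot|_2$ for the inner product and the norm in $L_2(\Omega)$,
also for vector fields, and we put $a_\pm=\max\{\pm a,0\}$. The closure of $C_0^\infty(\Omega)$ in
the Sobolev space $H^1_2(\Omega)$ is denoted by $\Ho$, and $\lambda_1>0$ is the first Dirichlet
eigenvalue of $-\Delta$. The decay is measured by the {\em relaxation function} $s_\mu$, $\mu>0$,
which is the unique locally integrable solution of
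\begin{equation} \label{relax}
s_\mu+\mu\,l\ast s_\mu=1\quad\mbox{on }[0,\infty).
\end{equation}
In the two examples above, $s_\mu(t)$ is of order $t^{-\alpha}$ and $1/\log t$, respectively, as
$t\to\infty$; see \cite[Section 6]{VZ}.

As in \cite{VZ}, we call $u$ a {\em global weak subsolution} of (\ref{prob}) if the following holds
for every $T>0$. First,
\[
u\in L_2([0,T];\Ho),\qquad k\ast u\in C([0,T];L_2(\Omega)),\qquad (k\ast u)(0)=0.
\]
Second,
\begin{equation} \label{weak}
\int_0^T\Big(-\big\la k\ast[u-u_0],\partial_t\eta\big\ra+\la ADu,D\eta\ra\Big)\,dt\le 0
\end{equation}
whenever $\eta\in H^1_2([0,T];L_2(\Omega))\cap L_2([0,T];\Ho)$ is nonnegative and $\eta(T)=0$.
For {\em supersolutions} the inequality in (\ref{weak}) is reversed, and a {\em solution} is both
a sub- and a supersolution.

We prove the following two statements, which are Theorem 1.1 and Corollary 1.1 of \cite{VZ}.

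\begin{theorem}[Vergara--Zacher] \label{main}
Assume $(\mathcal{PC})$, $(\mathcal{H})$, and $u_0\in L_2(\Omega)$. Every global weak subsolution
$u$ of (\ref{prob}) satisfies
\[
|u_+(t)|_2\le s_{\nu\lambda_1}(t)\,\big|[u_0]_+\big|_2\quad\mbox{for a.a. }t>0.
\]
Every global weak supersolution satisfies the same bound with $u_-$ and $[u_0]_-$ in place of
$u_+$ and $[u_0]_+$.
\end{theorem}

\begin{corollary} \label{cor}
Under the same assumptions, a global weak solution $u$ of (\ref{prob}) satisfies
$|u(t)|_2\le s_{\nu\lambda_1}(t)\,|u_0|_2$ for a.a.\ $t>0$.
\end{corollary}

The rate cannot be improved. If $A=\nu I$ and $u_0$ is a first eigenfunction, then
$u(t)=s_{\nu\lambda_1}(t)u_0$ is a solution.

The proof in \cite{VZ} derives a scalar integro-differential inequality for a perturbation of
$|u_+(t)|_2$ and then solves it. It starts from the Yosida approximation of
$\partial_t(k\ast\cdot)$ as used in \cite{Za}, which depends on the complete positivity of $l$
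\cite{CN}. A substitute for the chain rule, the fundamental identity, leads to an $L_p$-norm
inequality and, after a further approximation, to a subsolution inequality for $u_+$
\cite[Sections 3 and 4]{VZ}. Then $u_+$ is perturbed so that one can divide by its norm. The
argument ends with a comparison lemma, a convergence lemma for Volterra equations, and three
successive limits \cite[Sections 2.3 and 5]{VZ}.

The later treatments known to us also pass through a scalar inequality for the norm. A shorter
proof of the norm inequality for $p=2$ appears in Zacher's survey \cite{ZaS}; see also \cite{KSVZ}.
It simplifies one of the steps above and leaves the others in place. Kubica and Ryszewska \cite{KR}
treat solutions of distributed order equations through Galerkin approximations, which they perturb
as in \cite{VZ}. Dipierro, Valdinoci and Vespri \cite{DVV} apply the energy method to the Caputo
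derivative with general spatial operators. In work on time-fractional equations on the line, Ignat
\cite{Ig} obtains the norm inequality for regular functions directly from the Cauchy--Schwarz
inequality, and uses Yosida approximations for weak solutions.

Our proof does not derive a differential inequality for the norm. Instead, the desired bound is
built into the test function. With $\mu=\nu\lambda_1$ and $c=|[u_0]_+|_2$, consider
\begin{equation} \label{idea}
y(t)=\big(|u_+(t)|_2-c\,s_\mu(t)\big)_+,\qquad w(t,x)=\frac{y(t)}{|u_+(t)|_2}\,u_+(t,x).
\end{equation}
The theorem says that $y=0$. The factor in front of $u_+$ lies in $[0,1]$, so small values of the
norm do no harm. It is also independent of $x$, so ellipticity and Poincar\'e's inequality give
$\la ADu,Dw\ra\ge\mu y|u_+|_2$. If we formally test (\ref{prob}) with $w$ and subtract $cy$ times
the equation $\partial_t(k\ast[s_\mu-1])+\mu s_\mu=0$, we are left with
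\[
\big\la\partial_t(k\ast[u-u_0]),w\big\ra-c\,y\,\partial_t(k\ast[s_\mu-1])+\mu y^2\le0.
\]
The first two terms together have a nonnegative integral over $(0,T)$, and this forces $y=0$. To
make the computation rigorous it is enough to replace $u$ and $s_\mu$ by their Steklov averages.

The individual devices have precedents. The function $w(t)$ is the difference between $u(t)$ and
its projection onto the convex set $\{\phi\in L_2(\Omega):|\phi_+|_2\le cs_\mu(t)\}$. Testing with
such a difference, for a fixed convex set and the usual time derivative, is the method behind the
invariance criteria of Ouhabaz \cite{Ou} and of Arendt, Dier and Ouhabaz \cite{ADO}. Pointwise
truncations give the maximum and comparison principles for (\ref{prob}) in \cite{Za,VZ2}. Allen
\cite{Al} used Steklov averages to prove uniqueness for time-fractional equations. Our Lemma
\ref{key} is an integrated convexity inequality of the kind found in \cite{KSVZ,ZaS}, and its
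Cauchy--Schwarz step is a one-sided form of the one in \cite{VZ,Ig}. What we add is the truncation
(\ref{idea}) of the norm at the moving level $cs_\mu(t)$, and the observation that it reduces the
whole theorem to one elementary energy estimate.

Section 2 contains the averaged equations and a formula for the memory term. In Section 3 we
determine the sign of this term, and in Section 4 we prove Theorem \ref{main} and Corollary
\ref{cor}. Apart from basic integration theory, we use only two textbook facts: if $\psi\in\Ho$,
then
\begin{equation} \label{facts}
\lambda_1|\psi|_2^2\le|D\psi|_2^2,\qquad\mbox{and}\qquad
\psi_+\in\Ho\ \mbox{ with }\ D\psi_+=\chi_{\{\psi>0\}}D\psi .
\end{equation}

\section{Preliminaries}
From now on $T>0$ is fixed, the assumptions of Theorem \ref{main} are in force, and all functions
of time are extended by zero to $t<0$.

\subsection{Regularization in time}
Let $X$ be a Hilbert space and $f\in L_p([0,T];X)$, $p\in\{1,2\}$. For $h>0$ the Steklov average
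$f^h$ and its derivative are
\[
f^h(t)=\frac1h\int_{t-h}^tf(\tau)\,d\tau,\qquad \partial_tf^h(t)=\frac{f(t)-f(t-h)}{h}.
\]
Thus $f^h\in H^1_p([0,T];X)$ and $f^h(0)=0$. Moreover, $f^h\to f$ in $L_p([0,T];X)$ as $h\to0$.
Since convolution commutes with translations,
\begin{equation} \label{quot}
\frac{(k\ast f)(t)-(k\ast f)(t-h)}{h}=(k\ast\partial_tf^h)(t)\quad\mbox{for a.a. }t\in(0,T).
\end{equation}

Convolving (\ref{relax}) with $k$ gives $k\ast s_\mu+\mu\,(1\ast s_\mu)=1\ast k$. The backward
difference quotient of this identity is
\begin{equation} \label{seq}
k\ast\partial_ts_\mu^h+\mu s_\mu^h=k^h\quad\mbox{a.e. in }(0,T).
\end{equation}
Note that $k^h\ge0$. Subsolutions satisfy an analogous inequality.

\begin{lemma} \label{stek}
Let $u$ be a global weak subsolution of (\ref{prob}) and $h>0$. For a.a.\ $t\in(0,T)$, the
inequality
\begin{equation} \label{ueq}
\big\la(k\ast\partial_tu^h)(t),\psi\big\ra+\big\la(ADu)^h(t),D\psi\big\ra\le k^h(t)\,\la u_0,\psi\ra
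\end{equation}
holds simultaneously for all nonnegative $\psi\in\Ho$.
\end{lemma}
{\em Proof.} The function $U=k\ast u-(1\ast k)u_0$ is continuous from $(-\infty,T]$ to
$L_2(\Omega)$ and vanishes on $(-\infty,0]$. Let $t\in(0,T)$ and $a=(t-h)_+$. In (\ref{weak}) take
$\eta(\tau)=\big(\min\{1,n(\tau-a),n(t-\tau)\}\big)_+\psi$ and let $n\to\infty$. This gives
\[
\la U(t)-U(t-h),\psi\ra+\int_{t-h}^t\la ADu,D\psi\ra\,d\tau\le0 .
\]
Now divide by $h$ and use (\ref{quot}), whose exceptional set does not depend on $\psi$.
\hfill$\square$

\subsection{The memory term as a superposition of differences}
Since $k$ is nonincreasing, for each $\theta>0$ the set $\{\tau\in(0,T):k(\tau)>\theta\}$ coincides,
up to a null set, with an interval $(0,r(\theta))$, where $0\le r(\theta)\le T$. Let
$f\in H^1_1([0,T];X)$ with $f(0)=0$. Writing $k(\tau)=\int_0^\infty\chi_{\{k(\tau)>\theta\}}\,d\theta$,
we find for a.a.\ $t\in(0,T)$
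\begin{equation} \label{layer}
(k\ast\partial_tf)(t)=\int_0^\infty\!\!\int_0^{r(\theta)}(\partial_tf)(t-\tau)\,d\tau\,d\theta
=\int_0^\infty\big[f(t)-f(t-r(\theta))\big]\,d\theta .
\end{equation}
These integrals converge absolutely, even after a further integration over $t\in(0,T)$, because
$k\ast|\partial_tf|_X\in L_1([0,T])$.

\section{The truncated norm inequality}
\begin{lemma} \label{key}
Let $v\in H^1_1([0,T];L_2(\Omega))$ and $\sigma\in H^1_1([0,T])$ vanish at $t=0$. Put
\[
y(t)=\big(|v_+(t)|_2-\sigma(t)\big)_+,\qquad e(t)=\frac{v_+(t)}{|v_+(t)|_2},
\]
with $e(t)=0$ if $v_+(t)=0$. Then
\[
\int_0^Ty\,\Big(\la k\ast\partial_tv,e\ra-k\ast\partial_t\sigma\Big)\,dt\ge0 .
\]
\end{lemma}
{\em Proof.} Since $e(t)\ge0$ and $|e(t)|_2\le1$, the Cauchy--Schwarz inequality gives
\begin{equation} \label{cs}
\la\phi,e(t)\ra\le|\phi_+|_2\quad\mbox{for all }\phi\in L_2(\Omega),
\end{equation}
and equality holds for $\phi=v(t)$. Let $z=|v_+|_2-\sigma$, so that $y=z_+$. For $r\in[0,T]$ it
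follows that
\begin{align*}
y(t)\Big(\la v(t)-v(t-r),e(t)\ra-\big[\sigma(t)-\sigma(t-r)\big]\Big)
&\ge y(t)\big(z(t)-z(t-r)\big)\\
&\ge y(t)^2-y(t)\,y(t-r)\\
&\ge\tfrac12\,y(t)^2-\tfrac12\,y(t-r)^2 .
\end{align*}
As $y$ vanishes for negative times, the integral of the last expression over $(0,T)$ equals
$\frac12\int_{T-r}^Ty^2\,dt\ge0$. Take $r=r(\theta)$, integrate over $\theta>0$, and apply
(\ref{layer}) to $v$ and $\sigma$. Fubini's theorem is applicable since $y$ and $|e|_2$ are bounded.
\hfill$\square$

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}
{\em Proof of Theorem \ref{main}.} Let $u$ be a global weak subsolution, $\mu=\nu\lambda_1$,
$c=|[u_0]_+|_2$, and $h>0$.

We first check that $s_\mu^h\ge0$. This is well known, and it also follows from Lemma \ref{key}
with $v=0$ and $\sigma=s_\mu^h$, which together with (\ref{seq}) gives
\[
0\le\int_0^T[s_\mu^h]_-\,\big(\mu s_\mu^h-k^h\big)\,dt\le-\mu\int_0^T[s_\mu^h]_-^2\,dt .
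\]

Now let $v=u^h$ and $\sigma=cs_\mu^h$, define $y$ and $e$ as in Lemma \ref{key}, and set $w=ye$.
Since $\sigma\ge0$, we have $y(t)=\gamma(t)|v_+(t)|_2$ and $w(t)=\gamma(t)v_+(t)$ for some number
$\gamma(t)\in[0,1]$. By (\ref{facts}) and $(\mathcal{H})$, for a.a.\ $t$ the function $w(t)$ is a
nonnegative element of $\Ho$ with $|Dw|_2\le|Dv|_2$, and
\begin{equation} \label{ell}
\la ADv,Dw\ra=\gamma\,\la ADv_+,Dv_+\ra\ge\mu\gamma\,|v_+|_2^2=\mu y\,|v_+|_2=\mu y^2+\mu\sigma y .
\end{equation}
Choose $\psi=w(t)$ in (\ref{ueq}). Using (\ref{cs}) with $\phi=u_0$ and then (\ref{seq}), we get
\[
y\,\la k\ast\partial_tv,e\ra+\big\la(ADu)^h,Dw\big\ra\le c\,k^hy
=y\,(k\ast\partial_t\sigma)+\mu\sigma y .
\]
Combined with (\ref{ell}), this shows that a.e.\ in $(0,T)$
\[
y\,\Big(\la k\ast\partial_tv,e\ra-k\ast\partial_t\sigma\Big)+\mu y^2
\le\big\la ADv-(ADu)^h,Dw\big\ra\le\big|ADv-(ADu)^h\big|_2\,|Dv|_2 .
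\]
We integrate over $(0,T)$ and drop the first term by Lemma \ref{key}. The result is
\begin{equation} \label{final}
\mu\int_0^T\Big(\big|[u^h]_+\big|_2-cs_\mu^h\Big)_+^2\,dt
\le\big|A\,(Du)^h-(ADu)^h\big|_{L_2(\Omega_T)}\,\big|(Du)^h\big|_{L_2(\Omega_T)} .
\end{equation}

Let $h\to0$. Then $(Du)^h\to Du$ and $(ADu)^h\to ADu$ in $L_2(\Omega_T)$. As $A$ is bounded on
$\Omega_T$, the right-hand side of (\ref{final}) tends to zero. On the other hand,
$(|[u^h]_+|_2-cs_\mu^h)_+$ converges in $L_1([0,T])$ to $(|u_+|_2-cs_\mu)_+$. This limit therefore
vanishes a.e.\ in $(0,T)$. Since $T$ is arbitrary, the bound for subsolutions is proved.

If $u$ is a supersolution with datum $u_0$, apply this bound to the subsolution $-u$ with datum
$-u_0$. \hfill$\square$

\medskip

\noindent{\em Proof of Corollary \ref{cor}.} Both bounds of Theorem \ref{main} hold for a solution.
They give the claim, because $|\phi|_2^2=|\phi_+|_2^2+|\phi_-|_2^2$ for $\phi=u(t)$ and for
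$\phi=u_0$. \hfill$\square$

\begin{remark}
{\em The kernel $l$ was used only to obtain (\ref{seq}). Hence Theorem \ref{main} remains true for
every nonnegative, nonincreasing $k\in L_{1,loc}([0,\infty))$, with $s_{\nu\lambda_1}$ replaced by
any locally integrable solution $s$ of $k\ast s+\mu\,(1\ast s)=1\ast k$, $\mu=\nu\lambda_1$. For
example, the bounded kernel $k(t)=\exp(-t)$ does not satisfy $(\mathcal{PC})$, and the estimate
holds with $s(t)=(1+\mu)^{-1}\exp\big(-\mu t/(1+\mu)\big)$.}
\end{remark}

\end{document}
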